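# Frozen spatial chaos in arbitrary undulated channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\partial_tA=\nabla^2A+A-A^3$ in a smooth periodic channel with Dirichlet walls. We prove that every shape other than the straight one produces frozen spatial chaos: a full shift of stationary patterns, all exponentially stable with a common rate. This holds at every channel size above the instability threshold of $A=0$, apart from a bounded set of sizes that can accumulate only at the threshold. The undulation may have any amplitude, and the channel need not have narrows.

## 1. Introduction.

A front between two equivalent phases can be moved along a straight channel at no cost in energy. Eguíluz, Hernández-García and Piro [1] reported that undulating walls change this picture, so that random data freeze into disordered sequences of domains. Their evidence, developed with Balle in [2], consists of simulations and of a Melnikov calculation for a one-mode approximation with weak sinusoidal undulations. Here we prove the existence and stability of such patterns for the full two-dimensional equation, and we show that the straight channel is the only shape that never supports them.

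## 2. Frozen spatial chaos for a general wall shape

Let $h_-<h_+$ be smooth functions of period 1, and let $\Omega=\{h_-(x)<y<h_+(x)\}$. We consider bounded solutions of
$$\partial_tA=\Delta A+\mu(A-A^3)\ \text{ in }\Omega,\qquad A=0\ \text{ on }\partial\Omega .$$
After a change of time unit, this is the model of [1] in the channel $\sqrt\mu\,\Omega$. A *cell* is the part of $\Omega$ with $j<x<j+1$, and $\tau u(x,y)=u(x+1,y)$.

Let $\mu_c$ be the principal Dirichlet eigenvalue of $-\Delta$ on periodic functions. For $\mu\le\mu_c$ all solutions decay. For $\mu>\mu_c$ there is a unique positive periodic steady state $U<1$, which attracts all positive periodic data. By comparison, every bounded steady state satisfies $|u|\le U$. The two phases are $\pm U$.

**Theorem.** *Suppose $h_+$ and $h_-$ are not both constant. There is a bounded set $E\subset(\mu_c,\infty)$, with no accumulation point except possibly $\mu_c$, such that the following holds for every $\mu>\mu_c$ outside $E$.*

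*(a) There are an integer $M$, a point $z_0\in\Omega$ and steady states $A_\omega$, $\omega\in\{0,1\}^{\mathbb Z}$, such that $A_\omega(z_0+(jM,0))$ is positive if $\omega_j=1$ and negative if $\omega_j=0$. The map $\omega\mapsto A_\omega$ is a homeomorphism onto its image, for locally uniform convergence, and conjugates the shift to $\tau^M$. A sequence with a single 1 gives a state that tends to $-U$ at both ends.*

*(b) There are $\delta_0,\nu,C>0$, independent of $\omega$, such that $\|A(0)-A_\omega\|_\infty\le\delta_0$ implies*
$$\|A(t)-A_\omega\|_\infty\le Ce^{-\nu t}\|A(0)-A_\omega\|_\infty .$$

*(c) Given $c_1,C_1>0$, there are $W,T,c_2>0$ with the following property. If $|A(0)|\le C_1$ and $\pm A(0)\ge c_1U$ on $W$ consecutive cells, then $\pm A(t)\ge c_2$ at a fixed point of those cells for all $t\ge T$.*

*For $\mu\in E$, and for every $\mu>\mu_c$ in a straight channel, $-U$ is the only steady state that tends to $-U$ at both ends.*

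By (a) and (b), the stable patterns have spatial entropy at least $(\log2)/M$. By (c), if $A(0)=\pm U$ with independent fair signs in the cells, then almost surely both phases survive forever with positive density.

The closest rigorous work is of two kinds. Variational methods give solutions with many transitions in periodic media [3,4], and in periodic cylinders with Neumann walls [5], under a gap or nondegeneracy hypothesis on the set of single fronts. In one dimension, Bastiaansen, Doelman and Kaper [6] obtain stable multi-front patterns for weak heterogeneities, using simple zeros of a Melnikov function. Mori, Ogawa and Sintavanuruk [7] allow strong heterogeneity for a piecewise linear reaction on a necklace graph, and leave the stability of their multi-front states open. Some hypothesis is needed in general media, since periodic reactions can support continua of stationary fronts [8].

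The main new step here is to prove the gap condition for every non-straight channel. This includes meanders of constant width, where pinning at narrows [2,9] is unavailable. We also obtain exponential stability without assuming that the single front is nondegenerate.

Section 3 shows that fronts can slide freely either for all $\mu$ or only for isolated values. Section 4 excludes sliding for large $\mu$. Section 5 builds the patterns.

## 3. Sliding and pinned fronts

Write
$$F(u)=-\Delta u-\mu(u-u^3),\qquad L_u=-\Delta+\mu(3u^2-1).$$
Since $L_UU=2\mu U^3>0$, the principal periodic eigenvalue $\beta$ of $L_U$ is positive. Hence $L_U\ge\beta$ on $H^1_0(\Omega)$, and $U$ depends analytically on $\mu$. We first record a standard tail estimate.

**Lemma 1.** *There is $\gamma>0$ with the following property. Let $v$ vanish on the walls, tend to $0$ as $x\to+\infty$, and solve $(L_U+c)v=0$ for large $x$, where $c\to0$. For each $\eta>0$ and large $x$,*
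$$|v|\le Ce^{-(\gamma-\eta)x},\qquad\text{and}\qquad v\ge C^{-1}e^{-(\gamma+\eta)x}U\ \text{ if }v>0 .$$
*The same holds at $-\infty$. The upper bound is uniform over bounded families for which $|c|$ is small enough beyond a fixed abscissa.*

*Proof.* Let $\Lambda(\theta)$ be the principal periodic eigenvalue of $e^{\theta x}L_Ue^{-\theta x}$. Its eigenfunction $p_\theta$ is comparable to $U$ by Hopf's lemma. The function $\Lambda$ is even and concave, and $\Lambda(0)=\beta$. It is not constant, since otherwise $e^{-\theta x}p_\theta$ would violate Harnack's inequality for large $\theta$. So it has a unique positive zero $\gamma$.

For large $x$, the function $e^{-\theta x}p_\theta$ is a supersolution of $L_U+c$ if $\theta=\gamma-\eta>0$, and a subsolution if $\theta=\gamma+\eta$. The maximum principle holds where $|c|<\beta/2$, and gives both bounds. ∎

Following [10], write $u=Uw$ and measure the energy relative to $U$:
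$$I(u)=\int_\Omega \tfrac12U^2|\nabla w|^2+\tfrac\mu4U^4(1-w^2)^2 .$$
Its first variation is $F(u)$, and truncation to $|w|\le1$ does not increase it. For a steady state, $w$ is smooth up to the walls.

A *minimal front* is a minimizer of $I$ among functions with $|u|\le U$ and $u\mp U\to0$, in $L^2$ of a cell, as $x\to\pm\infty$. Fix a smooth $\chi(x)$ equal to $\pm1$ for $\pm x\ge1$. The next lemma adapts the Moser–Bangert theory [3].

**Lemma 2.** *Minimal fronts $K$ exist and are strictly ordered. They satisfy $\tau K>K$, $L_K\ge0$ and $K-U\chi\in H^2$. If $K_n$ are minimal fronts for $\mu_n\to\mu>\mu_c$, a subsequence converges locally uniformly to $\pm U$ or to a minimal front $K$. In the latter case $K_n-U_{\mu_n}\chi\to K-U\chi$ in $H^2$.*

*Proof.* If two adjacent cells carry little energy, then $u$ is $L^2$-close on both to the same phase. Along a minimizing sequence the number of other pairs of cells is bounded. After extraction, these pairs form finitely many clusters of bounded length whose mutual distances diverge. One cluster has $-U$ on its left and $U$ on its right. Translate it to the origin. The weak limit is admissible and is a minimizer. It is a steady state with $L_K\ge0$, and Lemma 1 gives $K-U\chi\in H^2$.

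Since $I(\max(u,v))+I(\min(u,v))=I(u)+I(v)$, the maximum of two minimizers is a minimizer. The strong maximum principle then orders them. The limits at $\pm\infty$ force $\tau K>K$.

A local limit $K$ of the $K_n$ has finite energy and satisfies $\tau K\ge K$. Its limits at $\pm\infty$ are periodic with zero energy, so they are phases. If $K\ne\pm U$, they are $-U$ on the left and $U$ on the right. The inequalities $\tau K_n>K_n$ then make the tails of $K_n$ uniformly small, and Lemma 1 gives convergence in $H^2$. Minimality follows by passing to the limit in $I_{\mu_n}(K_n)\le I_{\mu_n}(U_{\mu_n}w)$, where $Uw$ is a minimal front for $\mu$. ∎

Fix $\psi\in C_c^\infty(\Omega)$ with $\psi\ge0$ and $\psi\not\equiv0$, and put $m(u)=\int\psi u$. Let $K$ be a minimal front. The essential spectrum of $L_K$ lies in $[\beta,\infty)$. Its kernel is trivial or is spanned by a positive function. Therefore $L_K$ is coercive on $\{m=0\}$, and the map $(v,g)\mapsto(L_Kv-g\psi,\,m(v))$ is invertible from $(H^2\cap H^1_0)\times\mathbb R$ to $L^2\times\mathbb R$.

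The analytic implicit function theorem gives a locally unique solution $K_{a,\mu}$, $g(a,\mu)$ of
$$F(K_{a,\mu})=g(a,\mu)\,\psi,\qquad m(K_{a,\mu})=m(K)+a, \tag{1}$$
analytic in $(a,\mu)$. Moreover $\partial_aI(K_{a,\mu})=g$. (A similar analytic reduction is used for local minimizers in [11].)

For fixed $\mu$, either $g\equiv0$ and all nearby $K_{a,\mu}$ are minimal, or $K$ is isolated among minimal fronts. By Lemma 2, the values of $m$ at non-isolated minimal fronts form an open and closed subset of $(-m(U),m(U))$. This leaves two cases.

- *Pinning:* every minimal front is isolated.
- *Sliding:* the minimal fronts form a continuous increasing curve from $-U$ to $U$.

Let $E$ be the set of sliding values of $\mu$. For a straight channel, $E=(\mu_c,\infty)$ by translation invariance.

**Proposition 3.** *If $E$ has an accumulation point in $(\mu_c,\infty)$, then $E=(\mu_c,\infty)$.*

*Proof.* Let $\mu_n\in E$ tend to $\mu_0>\mu_c$, with $\mu_n\ne\mu_0$. Minimal fronts with a prescribed value of $m$ converge by Lemma 2, so $\mu_0\in E$.

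Take any minimal front $K$ at $\mu_0$, and its function $g$. For each small $a$, the fronts at $\mu_n$ with $m=m(K)+a$ converge to $K_{a,\mu_0}$. Hence $g(a,\mu_n)=0$ for large $n$. By analyticity, $g$ vanishes identically in both variables.

Suppose that pinning values also accumulate at $\mu_0$. For each of them choose a minimal front $u$ with $m(u)\le0<m(\tau u)$. A subsequence converges to a minimal front at $\mu_0$, near which $g\equiv0$. So these fronts are not isolated, which is a contradiction.

Thus $E$ contains a neighbourhood of $\mu_0$. Its accumulation points form an open and closed subset of $(\mu_c,\infty)$, and they belong to $E$. ∎

## 4. Undulated walls stop the sliding in wide channels

**Proposition 4.** *If the channel is not straight, $E$ is bounded.*

Suppose instead that sliding occurs along a sequence $\mu\to\infty$. We show first that the channel has constant width. We then show that the forces on its two walls cannot balance.

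Put $\varepsilon=\mu^{-1/2}$ and work in $\Omega_\varepsilon=\Omega/\varepsilon$, where the steady equation is $\Delta u+u-u^3=0$. Define
$$\Theta(x)=\tanh\frac{x}{\sqrt2},\qquad \Phi(w)=\frac{w-w^3/3}{\sqrt2},\qquad \sigma=\Phi(1)-\Phi(-1)=\int\Theta'^2 .$$
The energy density obeys the Modica–Mortola inequality [12]:
$$\tfrac12U^2|\nabla w|^2+\tfrac14U^4(1-w^2)^2\ \ge\ U^3|\nabla\Phi(w)| . \tag{2}$$
Constants in this section do not depend on $\varepsilon$.

**Local limits.** Around any sequence of points, after rigid motions and extraction, $\Omega_\varepsilon$ converges to the plane or to the half-plane $\{y>0\}$. Both $U$ and the minimal fronts converge smoothly on compact sets, up to the wall, to bounded solutions with $L_u\ge0$.

These limits are classified by the argument of [13]. Let $v$ be a directional derivative of $u$, taken parallel to the wall in the half-plane case. For logarithmic cutoffs $\zeta$,
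$$\langle L_u(\zeta|v|),\zeta|v|\rangle=\int v^2|\nabla\zeta|^2\to0 .$$
Since the form is nonnegative, $|v|$ solves the linearized equation. Hence $v$ has a strict sign or vanishes identically. The zero solution and the periodic one-dimensional solutions are unstable. It follows that:

- in the plane, $u$ is $\pm1$ or a rigidly moved copy of $\Theta(x)$;
- in the half-plane, $u$ is $\pm\Theta(y)$, or is strictly monotone in $x$ and connects these two states.

In particular, $U$ converges to $1$ or to $\Theta(y)$. Therefore $|\nabla U|^2=\frac12(1-U^2)^2+o(1)$ uniformly. Comparison in discs also gives $1-U\le Ce^{-c\rho}$, where $\rho$ is the distance to the walls.

Let $L'=-\Delta+\frac74U^2-1$. For small $\varepsilon$,
$$\frac{L'\sqrt U}{\sqrt U}=\frac{1-6U^2+11U^4+o(1)}{8U^2}\ge\frac1{50}.$$
So $L'\ge1/50$ on $H^1_0$. The same holds in the half-plane, with $U=\Theta(y)$.

Let $v\ge0$ be bounded, vanish on the walls, and satisfy $L'v\le0$ in the part of the domain within distance $R$ of a point $z$. Testing with $\zeta^2e^{-|\cdot-z|/5}v$, for a cutoff $\zeta$, gives the Agmon estimate $v\le Ce^{-cR}$ near $z$.

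The difference of two solutions satisfies $-\Delta v+(u_1^2+u_1u_2+u_2^2-1)v=0$. Its absolute value is thus a subsolution of $L'$ wherever $w_1,w_2\ge\frac45$ or $w_1,w_2\le-\frac45$. Call $Z=\{|w|\le\frac45\}$ the *core* of a front. Then, outside the core,
$$(U-|u|)+|\nabla(U-|u|)|\le Ce^{-c\,\mathrm{dist}(\cdot,Z)} . \tag{3}$$

**The width is constant.** Let $d$ be the distance between the walls of $\Omega$, and let $D=d/\varepsilon$. A shortest crossing segment is normal to both walls. Use $w=\Theta$ across this segment, cut off to $\pm1$ at distance $\varepsilon^{-1/4}$ from it. Within that distance the walls deviate from straight lines by $O(1)$. Hence minimal fronts satisfy
$$I\le\sigma D+C. \tag{4}$$

For this step we return to the original variables. Let $\rho_\pm$ be the distances to the two walls. Suppose $\rho_++\rho_->d$ at some point of $\Omega$. Take a closed disc $B\subset\Omega$ centred there, with diameter smaller than the excess. By sliding, there is a minimal front with $\int_Bw=0$. By (4), $w^2\to1$ in $L^2(B)$. The $L^1$ Poincaré inequality then gives $\int_BU^3|\nabla\Phi(w)|\ge c_0>0$.

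Almost every level set of $w$ with level in $(-1,1)$ contains an arc joining the walls. Fix a small $\delta>0$. The part of this arc that lies outside $B$, and at distance at least $\delta$ from the walls, has length at least $d-2\delta$. If the arc meets $B$, this follows from the choice of $B$. On this part $U\to1$ uniformly. By (2) and the coarea formula,
$$\liminf\varepsilon I\ge\sigma(d-2\delta)+c_0,$$
which contradicts (4) for small $\delta$.

Thus $\rho_++\rho_-\equiv d$, and the channel is fibred by segments of length $d$ normal to both walls. Let $\Gamma(\ell)$ be the lower wall, parametrized by arclength, with tangent $T$, inward normal $n$ and curvature $\kappa$, so that $T'=\kappa n$.

The map $\Gamma\mapsto\Gamma+dn$ onto the upper wall has a smooth inverse of the same form. Hence $1-d\kappa\ne0$. Since $\kappa$ vanishes somewhere, $1-d\kappa>0$. As the channel is not straight, $\kappa\not\equiv0$, and we can fix $\ell_0$ with
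$$\kappa(\ell_0)\ne0,\qquad\kappa'(\ell_0)\ne0 .$$

On $\Omega_\varepsilon$ we use the coordinates $(s,r)\mapsto\varepsilon^{-1}\Gamma(\varepsilon s)+r\,n(\varepsilon s)$, with $0\le r\le D$. They are uniformly bi-Lipschitz. By sliding, we choose a minimal front $u$ that vanishes at $(s,r)=(\ell_0/\varepsilon,1)$.

**The core is thin.** By (2), each curve $r=\text{const}$ carries energy at least $\sigma-Ce^{-c\min(r,D-r)}$. Together with (4), this gives
$$\text{energy in the band }\{r_1<r<r_2\}\ \le\ \sigma(r_2-r_1)+C. \tag{5}$$

Consider a local limit around points of $Z$, oriented so that the bands become horizontal strips. It is a one-dimensional profile in the plane, or a monotone solution in the half-plane. In the plane, (5) excludes any tilt, so the limit is $\Theta(\pm x+\text{const})$. In both cases the limit carries energy at least $\sigma h-C$ in each horizontal strip of height $h$.

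Two core points with $|r-r'|\le1$ and $|s-s'|\to\infty$ would produce two disjoint such limits. This violates (5) for large $h$. Since every curve $r=\text{const}$ meets $Z$, chaining gives
$$|s-s'|\le C(1+|r-r'|)\qquad\text{for }(s,r),(s',r')\in Z. \tag{6}$$

**The profile at a wall is universal.** We claim that all half-plane limits around core points coincide, up to translation and reflection in $x$. The proof combines Gui's Hamiltonian identities [14] with the sliding method [15].

Let $u$ be such a limit, increasing in $x$, and let $\xi(y)$ be the zero of $w(\cdot,y)$. By (3) and (6), $u$ approaches $\pm\Theta(y)$ exponentially in $|x-\xi(y)|$, uniformly in $y$. By stability and (5), $u(\xi(y)+\cdot,\,y+\cdot)\to\Theta(x)$ as $y\to\infty$.

The stress tensor
$$\mathcal T[u]=\big(\tfrac12|\nabla u|^2+\tfrac14(1-u^2)^2\big)\mathrm{Id}-\nabla u\otimes\nabla u$$
is divergence free. Its components $\mathcal T_{xy}$ and $\mathcal T_{yy}$ decay as $|x|\to\infty$, and $\mathcal T_{xx}$ has equal limits at the two ends. Hence $\int\mathcal T_{xy}\,dx$ does not depend on $y$, and it vanishes at $y=0$.

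It follows that $\int\mathcal T_{yy}\,dx$ and $\int x\mathcal T_{yy}\,dx$ are also independent of $y$. Letting $y\to\infty$, the first equals $\sigma$ and the second equals $\sigma\xi(y)+o(1)$. So $\xi(y)$ converges. We translate so that its limit is $0$.

Let $u_1,u_2$ be two such solutions. Choose $X_0$ with $|w_i|>\frac45$ for $|x|\ge X_0$. For $a\ge0$ put $u^a=u_1(x+a,y)$. Suppose that, on the set $\{u_2>u^a\}$, both $w^a$ and $w_2$ exceed $\frac45$ or both are below $-\frac45$. Then $(u_2-u^a)^+$ is a bounded subsolution of $L'$ in the half-plane, so it vanishes. This applies when $a\ge2X_0$. It also applies whenever $u^a\ge u_2$ on the strip $-X_0-a\le x\le X_0$.

Let $a_*$ be the least $a\ge0$ with $u^a\ge u_2$, and suppose $a_*>0$. The limits of $u^{a_*}$ and $u_2$ as $y\to\infty$ are strictly ordered. Together with the strong maximum principle and Hopf's lemma, this gives $\inf(w^{a_*}-w_2)>0$ on the strip. So $a_*$ can be lowered, which is a contradiction. Thus $u_1\ge u_2$, and by symmetry $u_1=u_2$.

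Call this solution $u_*$. It is half of the saddle solution of [16], although we do not need this fact. The pressure it exerts on the wall,
$$\Pi_*(x)=\mathcal T_{yy}(x,0)=\tfrac12\big(\Theta'(0)^2-\partial_yu_*(x,0)^2\big),$$
is positive, decays exponentially, and has integral $\sigma$. Let $V\in(0,\infty)$ be the variance of the density $\Pi_*/\sigma$.

The cores of $u_*$ and of $\Theta(x)$ lie in vertical strips of fixed width. Together with (6), this shows that for each $h$ and all small $\varepsilon$, core points with $|r-r'|\le h$ satisfy $|s-s'|\le C$, where $C$ does not depend on $h$. Chaining again and letting $h\to\infty$, we obtain
$$\varepsilon s=\ell_0+o(1)\qquad\text{uniformly on }Z. \tag{7}$$

**The wall forces cannot balance.** Let $\mathbf n$ be the outward normal of $\Omega_\varepsilon$. The tensor $\mathcal T[u]-\mathcal T[U]$ is symmetric and divergence free, and it decays exponentially along the channel. On the walls it maps $\mathbf n$ to $\Pi\,\mathbf n$, where
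$$\Pi=\tfrac12\big((\partial_{\mathbf n}U)^2-(\partial_{\mathbf n}u)^2\big)\ge0 .$$
Hence $\int_{\partial\Omega_\varepsilon}\Pi\,X\cdot\mathbf n=0$ for every infinitesimal rigid motion $X$.

Let $p_-$ and $p_+$ be the images, under $\ell=\varepsilon s$, of the measure $\Pi\times$arclength on the lower and upper walls. For a rigid motion, $X\cdot n$ is constant along each normal segment. So the balance becomes
$$\int G\,dp_+=\int G\,dp_-,\qquad G(\ell)=X(\Gamma(\ell))\cdot n(\ell), \tag{8}$$
for every infinitesimal rigid motion $X$ of the original plane.

By (3) and (6), $\Pi$ decays exponentially away from a core point on each wall, uniformly in $\varepsilon$. As a function of arclength from that point, it converges to a copy of $\Pi_*$. Arclength is $ds$ on the lower wall. By (7), near the core on the upper wall it is $(J+o(1))\,ds$, with $J=1-d\kappa(\ell_0)$.

Consequently, the masses of $p_\pm$ tend to $\sigma$, and their means $\ell_\pm$ tend to $\ell_0$. Their absolute central moments of order $j$ are $O(\varepsilon^j)$. Their variances are
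$$\operatorname{Var}p_-=\varepsilon^2\big(V+o(1)\big),\qquad \operatorname{Var}p_+=\varepsilon^2\big(V/J^2+o(1)\big). \tag{9}$$

If $X$ has angular velocity $\alpha$, then
$$G'=\alpha-\kappa\,X\cdot T,\qquad G''=-\kappa'\,X\cdot T-\kappa^2G .$$
Since $\kappa'(\ell_0)\ne0$, we can prescribe $(G,G',G'')$ at $\ell_-$ with uniformly bounded coefficients of $X$. The third derivative of $G$ grows at most linearly, so Taylor expansion in (8) is legitimate.

The choice $(0,1,0)$ gives $\ell_+-\ell_-=O(\varepsilon^2)$. The choice $(0,0,2)$ then gives, by (9), $V=V/J^2$. But $J>0$ and $J\neq1$. This contradiction proves Proposition 4. ∎

Propositions 3 and 4 give the properties of $E$ stated in the Theorem.

## 5. Stable patterns from a pinned front

Fix $\mu>\mu_c$ outside $E$. An isolated minimal front may have a zero eigenvalue, which prevents a direct gluing argument. We show that the attraction between a front and a distant antifront removes this degeneracy.

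**Proposition 5.** *There is a steady state $P$, positive somewhere, such that $P+U$ decays exponentially at both ends and $L_P$ is coercive on $H^1_0$.*

*Proof.* Take a minimal front and the family $K_a$ of (1), with $\mu$ fixed. Since $I(K_a)$ has an isolated minimum at $a=0$,
$$g(a)=g_0a^k(1+O(a)),\qquad g_0>0,\quad k\text{ odd}.$$
For a large integer $N$, put
$$K_1=K_{a_1},\qquad K_2=-\tau^{-N}K_{-a_2},\qquad\psi_1=\psi,\qquad\psi_2=\tau^{-N}\psi .$$
Then $F(K_i)=g_i\psi_i$, where $g_1=g(a_1)$ and $g_2=-g(-a_2)$. The functions $\varphi_i=\partial_{a_i}K_i$ satisfy $L_{K_i}\varphi_i=g_i'\psi_i$ and $\int\psi_i\varphi_i=1$.

Set $b_i=U-K_i$ and $Q=K_1+K_2-U$. Direct expansion gives
$$F(Q)=g_1\psi_1+g_2\psi_2+R,\qquad R=3\mu\,b_1b_2(K_1+K_2).$$
Let $\delta=e^{-\gamma N}$ and $\eta=1/(5k)$. By Lemma 1, the $L^2$ norms of $b_1b_2$, $b_2\varphi_1$, $b_1\varphi_2$, $R$ and $\partial_aR$ are $O(\delta^{1-\eta})$, uniformly for small $a=(a_1,a_2)$.

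Let $Y=\{v\in H^1_0:\int\psi_1v=\int\psi_2v=0\}$. Use a partition of unity $\zeta_1^2+\zeta_2^2=1$ that varies over $N/3<x<2N/3$. Since $Q-K_i\to0$ uniformly on the support of $\zeta_i$, the operator $L_Q$ is coercive on $Y$, uniformly for large $N$. The contraction principle therefore solves
$$F(Q+v)=\lambda_1\psi_1+\lambda_2\psi_2,\qquad v\in Y\cap H^2. \tag{10}$$
Here $v$ (in $H^2$), the numbers $\lambda_i-g_i$, and their first $a$-derivatives are all $O(\delta^{1-\eta})$.

On the sides $a_i=\pm\delta^{1/(2k)}$ of a square, $\lambda_i$ has the sign of $a_i$. By the Poincaré–Miranda theorem, $\lambda_1=\lambda_2=0$ at some point of this square. At that point $P=Q+v$ is a steady state. It is close to $U$ near $x=N/2$, and $P+U$ decays exponentially by Lemma 1.

We claim that at this point
$$g_i'\gg\delta^{1-\eta}\qquad(i=1,2). \tag{11}$$
This is clear if $k=1$. If $k\ge3$, then $g'(0)=0$, so at $a=0$ each $\varphi_i$ is a positive ground state. Test (10) with $\varphi_1$. Using $L_Q\varphi_1=g_1'\psi_1+3\mu(Q^2-K_1^2)\varphi_1$, together with $Q-K_1=-b_2$ and $v\in Y$, we find
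$$-g_1=\int R\varphi_1+O(\delta^{2-2\eta}).$$
Replacing $a$ by $0$ in the integral costs $O(\delta^{1-\eta+1/(2k)})$.

At $a=0$, write $R=3\mu b_1b_2(K_1+U)-3\mu b_1b_2^2$. The second term contributes $O(\delta^{2-2\eta})$ to the integral. The first term is positive, and on a fixed disc it is at least $c\,\delta^{1+\eta}$ by the lower bound in Lemma 1.

Both errors are $o(\delta^{1+\eta})$, so $|g_1|\ge c\,\delta^{1+\eta}$. Hence
$$g_1'\ge c\,|g_1|^{1-1/k}\ge c\,\delta^{(1+\eta)(1-1/k)}\gg\delta^{1-\eta}.$$
The argument for $g_2$ is the same, and (11) follows.

Finally, let $\theta_j=\partial_{a_j}(Q+v)$. Differentiating (10) gives $L_P\theta_j=\sum_i\partial_{a_j}\lambda_i\,\psi_i$. So the $\theta_j$ are $L_P$-orthogonal to $Y$. The matrix $\int\psi_i\theta_j$ is $\mathrm{Id}+O(\delta^{1-\eta})$, so they span a complement of $Y$. On this complement the quadratic form of $L_P$ has matrix
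$$\operatorname{diag}(g_1',g_2')+O(\delta^{1-\eta}),$$
which is positive definite by (11). Since $L_P$ is also coercive on $Y$, it is coercive on $H^1_0$. ∎

**Proof of (a) and (b).** Let $q_0>0$ be the periodic solution of $L_Uq_0=1$ with $q_0=1$ on the walls. Let $q_1\in H^2\cap H^1_0$ solve $L_Pq_1=(L_U-L_P)q_0$. Comparison with $e^{-c|x|}q_0$, for small $c$, shows that $q_1$ decays exponentially. The function $q=q_0+q_1$ satisfies $L_Pq=1$. Its negative part vanishes by coercivity, and the strong maximum principle then gives $\inf q>0$.

For a large integer $M$, define
$$B_\omega=-U+\sum_j\omega_j\,\tau^{-jM}(P+U),\qquad q_\omega=q_0+\sum_j\omega_j\,\tau^{-jM}q_1 .$$
As $M\to\infty$, we have $F(B_\omega)\to0$ and $L_{B_\omega}q_\omega\to1$, uniformly in position and in $\omega$. The functions $q_\omega$ stay between two positive constants. So there is a small $\vartheta>0$, independent of $\omega$ and of large $M$, such that
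$$L_uq_\omega\ge\tfrac12\qquad\text{whenever }|u-B_\omega|\le\vartheta q_\omega. \tag{12}$$

For large $M$ and $\vartheta/2\le\vartheta'\le\vartheta$, (12) makes $B_\omega\pm\vartheta'q_\omega$ a supersolution and a subsolution. Hence there is a steady state $A_\omega$ with $|A_\omega-B_\omega|\le\frac12\vartheta q_\omega$, and the set $\{|u-B_\omega|\le\vartheta q_\omega\}$ is invariant under the flow.

The difference of two solutions in this set solves a linear equation. By (12), $e^{-\nu t}q_\omega$ is a supersolution of it, with $\nu=1/(2\sup q_\omega)$. This proves (b), and shows that $A_\omega$ is the only steady state in the set.

Uniqueness gives the conjugacy with the shift. It also shows that a single 1 yields a translate of $P$. If $\omega^n\to\omega$, every local limit of $A_{\omega^n}$ lies in the set attached to $\omega$, and so equals $A_\omega$. Thus $\omega\mapsto A_\omega$ is continuous.

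Choose $z_0$ with $P(z_0)>0$, and take $\vartheta$ small compared with $P(z_0)$ and $U(z_0)$. The sign property follows, and it makes the map injective. A continuous injection of a compact space is a homeomorphism onto its image. ∎

**Proof of (c).** By symmetry, consider the plus sign. Choose $T$ so that the solutions with data $c_1U$ and $-C_1$ are, at time $T$, within $\frac13\vartheta\inf q$ of $U$ and $-U$ respectively.

Consider the solution whose datum is $c_1U$ on $W$ cells centred at the origin and $-C_1$ elsewhere. It stays above the solution with datum $-C_1$. As $W\to\infty$, it converges at time $T$, locally uniformly, to the solution with datum $c_1U$.

Since $P\le U$ and $P\to-U$ at both ends, it follows that $A(T)\ge P-\vartheta q$ for large $W$. The right side is a subsolution by (12). So the inequality persists for all $t\ge T$, and we evaluate it at $z_0$. ∎

**The sliding case.** Suppose the minimal fronts slide, and let $P$ be a steady state that tends to $-U$ at both ends. Choose $X_0$ so that $P$ is very close to $-U$ for $|x|\ge X_0$.

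If a front $K$ lies above $P$ on $|x|\le X_0$, then it does so everywhere. Indeed, where $P>K$ both functions are close to $-U$, and there the maximum principle applies. Fronts close to $U$ lie above $P$ on $|x|\le X_0$, because $P<U$.

By the strong maximum principle and Hopf's lemma, the property $K\ge P$ is open along the curve of fronts. It is also closed. Following the curve down to $-U$ gives $P=-U$. This completes the proof of the Theorem. ∎

## 6. Conclusions.

Stable spatial chaos occurs in every smooth periodic channel that is not straight, at all sizes above threshold outside a bounded discrete set. For a wide channel of variable width, the leading-order front energy already prevents sliding. For constant width, the front presses on both walls with the same profile. The walls have different arclength elements, and this prevents the forces and torque from balancing at every position.

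We do not know whether the exceptional set $E$ is always empty, and we have no explicit bound on the spacing $M$. Part (c) shows that random patterns never coarsen to a single phase, but it does not show that they converge to one of the states $A_\omega$. The Kuramoto–Sivashinsky and Ginzburg–Landau examples of [1] are not addressed here.
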